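\documentclass[12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\auth}[1]{{\normalfont\scshape #1}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\av}{^{\mathrm{av}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\bar r}
\newcommand{\bs}{\bar\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\var}{Var}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

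\title[Hydrodynamic Limits without Ergodicity]{Hydrodynamic Limits without Ergodicity for Transverse Waves in Anharmonic Strings and Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive large-amplitude solutions of the Euler equations from Newton's equations for an anharmonic chain with central forces at fixed positive temperature. No noise is added, no ergodic hypothesis is made, and the anharmonicity need not be small. Every smooth isothermal flow that preserves the local stretch is a hydrodynamic limit, and the relative entropy with respect to local equilibrium stays bounded as the number of particles grows. For an $N\times N$ lattice with a convex potential, we derive isometric plane waves of any amplitude, with relative entropy $O(\log N)$, and the equation of the vibrating membrane for all small transverse waves. Longitudinal waves and temperature gradients are not covered.
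\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the passage from Newton's equations to continuum mechanics for a string or a membrane of interacting particles at a fixed positive temperature. We show that a class of macroscopic motions, which includes transverse waves of arbitrary shape and amplitude, follows from the Hamiltonian dynamics alone. The averaging usually supplied by an ergodic hypothesis, or by added noise, is supplied here by the conservation of angular momentum.

Let $Q_j\in\rr^n$ be the position of the particle with label $j\in\zz^D$, where $D=1$ for a string, $D=2$ for a membrane, and $n>D$. The particles obey
\begin{equation}\label{newton}
\ddot Q_j=\sum_{|j'-j|=1}V'(Q_{j'}-Q_j),
\end{equation}
where the potential $V(r)$ depends only on $|r|$, and $V'$ is its gradient. The standard example is the Fermi--Pasta--Ulam--Tsingou potential
\begin{equation}\label{fput}
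V(r)=\half|r|^2+\tfrac{g_0}4|r|^4,\qquad g_0>0.
\end{equation}
Suppose that the system starts in local thermal equilibrium, with parameters that vary over $N\gg1$ lattice spacings. On times of order $N$, the rescaled positions $y$ are expected to solve the Euler equations in Lagrangian form,
\begin{equation}\label{euler}
\partial_t^2y=\dv\,(\partial_{\nabla y}W)(\nabla y,\mathsf s),\qquad \partial_t\mathsf s=0.
\end{equation}
Here $\mathsf s$ is the entropy per particle and $W$ is the equilibrium internal energy.

The problem of justifying such a limit goes back to \auth{Morrey} \cite{Morrey}. The relative entropy method of \auth{Yau} \cite{Yau} reduces it to replacing microscopic currents by their equilibrium values. That step normally requires a classification of the stationary states of the infinite system. \auth{Olla}, \auth{Varadhan}, and \auth{Yau} \cite{OVY} obtained one by adding a conservative noise, and \auth{Braxmeier-Even} and \auth{Olla} \cite{EO} treated the anharmonic chain in the same way.

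Without noise, hydrodynamic limits at positive temperature and density are known for solvable systems. These include hard rods \cite{BDS} and the harmonic chain \cite{DPST}. \auth{Bernardin}, \auth{Huveneers}, and \auth{Olla} \cite{BHO} used localization to derive the Euler equations for the harmonic chain with random masses, and thereby showed that ergodicity is not always necessary. Recently \auth{Aggarwal} and \auth{Nicoletti} \cite{AN} derived generalized hydrodynamics for the Toda lattice. There are also results at zero temperature \cite{BLL,OT} and for dilute gases \cite{DHM}. For a system such as \eqref{newton}, \eqref{fput} at positive temperature the problem is open; see \cite{AN,OX,PS}.

We solve it for transverse motions. Theorem~\ref{thm1} concerns strings with any central potential of polynomial growth, convex or not. It states that every smooth solution of \eqref{euler} with uniform temperature and time-independent stretch $|\partial_xy|$ is a hydrodynamic limit, at the rate $N^{-1/2}$. Theorem~\ref{thm2} is a stability estimate for membranes with a convex potential. It gives plane waves of arbitrary amplitude (Corollary~\ref{cor1}) and the linear wave equation for all small transverse displacements (Corollary~\ref{cor2}). We know of no earlier derivation of such flows from \eqref{newton} for a general anharmonic potential at fixed temperature. We do not obtain general solutions of \eqref{euler}, and Section~\ref{scope} explains what is left.

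The mechanism is the following. Along the flows in question the macroscopic bond vector only rotates, with an antisymmetric angular velocity $\Omega$. Because the forces are central, the production of relative entropy then reduces to a sum of terms
\[
s\cdot\Omega\,\xi,
\]
where $s$ and $\xi$ are the fluctuations of the force and of the vector of a single bond. This product is of order one, and ergodicity would ordinarily be needed to average it. But it is also the leading term in the time derivative of a weighted angular momentum of the fluctuations. After we subtract that angular momentum from the entropy, $\xi$ is replaced by its primitive. The primitive is a macroscopic quantity, and the resulting terms are bounded by the entropy itself.

Several ingredients have precedents. That rotational invariance ties the transverse stiffness to the tension at every temperature is known in physics as a Ward identity; see \auth{Guitter}, \auth{David}, \auth{Leibler}, and \auth{Peliti} \cite{GDLP}. The cancellation above is of div--curl type, in the sense of \auth{Murat} \cite{Murat}. Adding a lower-order term to a relative entropy to restore coercivity resembles \auth{Dafermos}'s treatment of systems with involutions \cite{Dafermos}. For membranes the Gibbs measure is not a product, and we use a transport inequality of \auth{Bobkov} and \auth{Ledoux} \cite{BL} in the form given by \auth{Cordero-Erausquin} \cite{CE}.

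\section{Notation and Definitions}

Fix the inverse temperature $\beta>0$ and let $N\ge3$. We use macroscopic units,
\[
q(t,x)=N^{-1}Q_{Nx}(Nt),\qquad x\in N^{-1}\zz^D,
\]
and identify $\rr^D$ with the span of $e_1,\dots,e_D$ in $\rr^n$. A bond $b$ joins a site $x_b$ to $x_b+e_b/N$, where $e_b\in\{e_1,\dots,e_D\}$. A smooth function is evaluated on a bond at its midpoint. For a field $f$ on the sites, put
\[
\nabla f(b)=N[f(x_b+e_b/N)-f(x_b)],\quad
f\av(b)=\half[f(x_b+e_b/N)+f(x_b)].
\]
The product rule reads $\nabla(Mf)=M\av\nabla f+(\nabla M)f\av$.

All fields other than positions have period one in each variable. We write $\la f\ra=N^{-D}\sum f$, where the sum runs over the sites, or over the bonds, of one period cell. We also write $\|f\|_j=\la|f|^j\ra^{1/j}$ and $f^\circ=f-\la f\ra$. The lattice divergence is defined by $\la f\cdot\dv\sigma\ra=-\la\nabla f\cdot\sigma\ra$. With a prescribed body force $F(t,x)$, which is zero for an isolated system, \eqref{newton} becomes
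\begin{equation}\label{dyn}
\partial_tq=p,\qquad \partial_tp=\dv\sigma+F,\qquad r=\nabla q,\qquad \sigma=V'(r).
\end{equation}
Since $\sigma$ is parallel to $r$,
\begin{equation}\label{central}
\sigma\cdot\Omega r=0\quad\text{for every antisymmetric matrix }\Omega.
\end{equation}

Let $\nu_t$ be the law of the solution of \eqref{dyn} at time $t$, and let $\ee$ denote the expectation under $\nu_t$. We compare $\nu_t$ with a local Gibbs state $\mu_t$, defined below, through
\[
H(\nu_t|\mu_t)=\ee\log\frac{d\nu_t}{d\mu_t},\qquad h(t)=N^{-D}H(\nu_t|\mu_t).
\]
The entropy inequality states that
\begin{equation}\label{entineq}
\ee X\le H(\nu_t|\mu_t)+\log\ee_{\mu_t}e^X.
\end{equation}
For a law $\nu$ with Lebesgue density $\varrho$, let $S(\nu)=-\int\varrho\log\varrho$. By Liouville's theorem, $S(\nu_t)$ is constant.

We always assume that $h(0)<\infty$. Then $S(\nu_0)$ and the mean initial energy are finite. Every observable that we differentiate is bounded on finite time intervals, together with its derivative, by an $N$-dependent multiple of one plus the absolute initial energy. We may therefore differentiate under the expectation.

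\subsection*{Strings}
For $D=1$ we assume that $V\in C^2(\rr^n)$ is radial and that, for some $m\ge2$ and $\lambda>0$,
\begin{equation}\label{V1}
V(r)\ge\lambda|r|^m-\lambda^{-1},\qquad |V'(r)|\le\lambda^{-1}(1+|r|)^{m-1}.
\end{equation}
The phase space consists of all periodic fields $(r,p)$. Let $\vartheta_\varsigma$ be the probability measure on $\rr^n$ with density proportional to $e^{-\beta(V(r)-\varsigma\cdot r)}$. Its mean, as a function of $\varsigma$, is the gradient of a smooth, radial, superlinear function with positive definite Hessian. It therefore has a smooth inverse, the equilibrium stress
\[
\Sigma(r)=\tau(|r|)\,r/|r|,
\]
where the tension $\tau(\ell)$ is positive for $\ell>0$.

\begin{definition}
An \emph{inextensible flow} on $[0,T)$, $T\le\infty$, is a smooth solution $y:[0,T)\times\rr\to\rr^n$ of
\begin{equation}\label{string}
\partial_t^2y=\partial_x\Sigma(\partial_xy)+F,\qquad |\partial_xy(t,x)|=\ell(x)>0,
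\end{equation}
whose derivatives of every positive order are bounded and $1$-periodic in $x$. Its \emph{local Gibbs state} $\mu_t$ is the product measure under which $p(x)$ is Gaussian with mean $\partial_ty(t,x)$ and covariance $\beta^{-1}I$, and $r(b)$ has law $\vartheta_{\Sigma(\partial_xy(t,b))}$.
\end{definition}

At fixed $\beta$ the entropy per particle depends only on the stretch. An inextensible flow is thus a solution of \eqref{euler}, with body force $F$, whose temperature is $\beta^{-1}$ everywhere.

\subsection*{Membranes}
For $D=2$ we take $F=0$ and assume that $V\in C^2(\rr^n)$ is radial with
\begin{equation}\label{V2}
\lambda(1+|r|)^{m-2}I\le V''(r)\le\lambda^{-1}(1+|r|)^{m-2}I,\qquad m\ge2.
\end{equation}
The potential \eqref{fput} satisfies both \eqref{V1} and \eqref{V2}, with $m=4$.

Fix a stretch $\ell>0$. The \emph{equilibrium state} $\mu$ is the law of periodic site fields $(\phi,\psi)$, with $\phi(0)=0$, whose density is proportional to $e^{-\beta N^2U}$, where
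\[
U=\half\|\psi\|_2^2+\la V(\rho)\ra,\qquad \rho(b)=\ell e_b+\nabla\phi(b).
\]
By symmetry, the tension $\tau_N=\ee_\mu[V'(\rho(b))\cdot e_b]$ does not depend on $b$. We put $c_N^2=\tau_N/\ell$. Lemma~\ref{lem2} shows that $c_N$ lies between two positive constants.

\begin{definition}
Let $0\le\eta\le a$. An \emph{$(a,\eta)$-isometric wave} is a smooth solution $y:[0,\infty)\times\rr^2\to\rr^n$ of
\[
\partial_t^2y=c_N^2\Delta y,
\]
with periodic first derivatives, for which there is a smooth periodic field $R(t,x)\in SO(n)$ satisfying
\[
|\partial R|,\ |\partial^2R|\le a,\qquad |\partial^j(\partial_iy-\ell Re_i)|\le\eta\quad(i=1,2;\ j=0,1,2).
\]
Here $\partial^j$ is any space-time derivative of order $j$. The phase space consists of the pairs $(q,p)$ with $q-y$ and $p$ periodic, where $q$ is taken modulo translations. The \emph{local Gibbs state} $\mu_t$ has density proportional to
\[
\exp\Bigl(-\beta N^2\bigl[\half\|p-\partial_ty\|_2^2+\la V(\nabla q)-c_N^2\nabla y\cdot\nabla q\ra\bigr]\Bigr).
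\]
\end{definition}

\section{Main Results}

\begin{theorem}[Hydrodynamic limit for strings]\label{thm1}
Let $D=1$, assume \eqref{V1}, and let $y$ be an inextensible flow on $[0,T)$. There is a constant $C$, independent of $N$, $t$, and $\nu_0$, such that
\begin{equation}\label{main1}
H(\nu_t|\mu_t)\le Ce^{Ct}\bigl(H(\nu_0|\mu_0)+1\bigr),\qquad 0\le t<T.
\end{equation}
Moreover, put $d_*=Ce^{Ct}(h(0)+N^{-1})$. Then, for every site $x\in[0,1]$,
\begin{equation}\label{pos1}
\ee\bigl|q(t,x)-q(t,0)-y(t,x)+y(t,0)\bigr|^2\le d_*.
\end{equation}
For every deterministic weight $|g|\le1$ and every measurable $\Psi$ with $|\Psi(r,p)|\le1+|r|^m+|p|^2$,
\begin{equation}\label{le1}
\ee\bigl|\la g\,(\Psi-\ee_{\mu_t}\Psi)\ra\bigr|\le\sqrt{d_*}+d_*,
\end{equation}
where $\Psi$ is evaluated at $(r(b),p(x_b))$.
\end{theorem}

\begin{remark}
Up to constant factors, the observables in \eqref{le1} include the stretch, the momentum, the energy, and the stress. If $H(\nu_0|\mu_0)=o(N)$, all of them converge to their Euler profiles. If $\nu_0=\mu_0$, they do so at the rate $N^{-1/2}$ at fixed times, and convergence persists until a small multiple of $\log N$ when $T=\infty$.
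\end{remark}

\begin{theorem}[Stability estimate for membranes]\label{thm2}
Let $D=2$, assume \eqref{V2}, and let $y$ be an $(a,\eta)$-isometric wave with $a\le A$. There is a constant $C$, depending only on $V$, $n$, $\beta$, $\ell$, and $A$, such that, with
\[
d_*=Ce^{Cat}\bigl(h(0)+N^{-2}\log N+\eta^2(1+t)^2\bigr),
\]
we have, for all $t\ge0$,
\begin{equation}\label{main2}
h(t)\le d_*,\qquad \ee\|(q-y)^\circ\|_2^2\le d_*.
\end{equation}
Moreover, let $|g|\le1$ be deterministic, and let $\Psi(v,r)$ be of class $C^1$ with
\begin{equation}\label{psiclass}
|\partial_v\Psi|\le1+|v|,\qquad |\partial_r\Psi|\le(1+|r|)^{m-1}.
\end{equation}
Then
\begin{equation}\label{le2}
\ee\Bigl|\bigl\la g\,\bigl[\Psi(p-\partial_ty,R^T\nabla q)-\ee_\mu\Psi(\psi,\rho)\bigr]\bigr\ra\Bigr|\le\sqrt{d_*}+d_*,
\end{equation}
where the first argument of $\Psi$ is evaluated at $x_b$ and the second at $b$.
\end{theorem}

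\begin{corollary}[Plane waves of arbitrary amplitude]\label{cor1}
Assume \eqref{V2}. Let $k\in\zz^2\setminus\{0\}$, $\alpha=k/|k|$, and let $\mathbf n\in\rr^n$ be a unit vector. Let $Y:\rr\to\mathbf n^\perp$ be a smooth curve such that $|Y'|=\ell$ and $Y'$ has period $1/|k|$. Then, for
\[
y(t,x)=Y(\alpha\cdot x-c_Nt)+\ell\,(\alpha^\perp\cdot x)\,\mathbf n,
\]
we have
\[
H(\nu_t|\mu_t)\le Ce^{Ct}\bigl(H(\nu_0|\mu_0)+\log N\bigr),
\]
and \eqref{main2} and \eqref{le2} hold with $\eta=0$.
\end{corollary}

\begin{corollary}[The vibrating membrane]\label{cor2}
Assume \eqref{V2}. Let $u(t,x)$ be any smooth periodic solution of $\partial_t^2u=\Delta u$ with values in $\{e_1,e_2\}^\perp$. For $0<\eps\le1$, put $y=\ell x+\eps u(c_Nt,x)$. Then, for $0\le t\le1/\eps$,
\[
\ee\Bigl\|\Bigl(\frac{q(t)-\ell x}{\eps}-u(c_Nt)\Bigr)^{\!\circ}\Bigr\|_2^2
\le C\Bigl(\frac{h(0)}{\eps^2}+\frac{\log N}{\eps^2N^2}+\eps^2(1+t)^2\Bigr),
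\]
with $C$ independent of $N$, $\eps$, $t$, and $\nu_0$.
\end{corollary}

\begin{remark}
In the time variable $c_Nt$, the limiting motions in both corollaries do not depend on $N$. We therefore need no information about $\lim c_N$.
\end{remark}

\section{Examples and the Range of the Results}\label{scope}

Let $Y$ be any smooth curve in $\rr^n$ such that $|Y'|=\ell$ and $Y'$ is $1$-periodic. Then
\[
y(t,x)=Y(x-ct),\qquad c^2=\tau(\ell)/\ell,
\]
is an inextensible flow with $F=0$ and $T=\infty$. Suppose that $Y'=\ell e_1$ on part of the period, and add the constant velocity $c\ell e_1$. We obtain a pulse that travels along a straight string at rest. The pulse may have any shape, including a loop or a knot. These are classical solutions of the nonlinear string equations. Theorem~\ref{thm1} shows that the isolated particle system carries them at the thermodynamic speed $c$, with no damping and no heating on the Euler scale. If body forces are allowed, every smooth motion with bounded periodic derivatives and positive, time-independent stretch is covered, since \eqref{string} then defines $F$.

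The entropy bounds $O(1)$ for $D=1$ and $O(\log N)$ for $D=2$ have the same orders as the sharp bounds of \auth{Jara} and \auth{Menezes} \cite{JM} for a stochastic lattice gas. For $\nu_0=\mu_0$, Corollary~\ref{cor2} gives the wave equation whenever
\[
N^{-1}\sqrt{\log N}\ll\eps\ll1,\qquad t\ll1/\eps.
\]
The lower threshold is the size of the thermal fluctuations of the height in the harmonic case.

The uniformity of the temperature cannot be removed from a theorem that covers all the potentials in \eqref{V1}. Indeed, for $V=\half|r|^2$ the Euler equations fail when the temperature is not constant \cite[Section~1.1]{BHO}. If the stretch depends on time, the entropy production contains $\partial_t|\partial_xy|$ multiplied by the fluctuation of the longitudinal force. This term is linear in the fluctuations, and \eqref{central} gives no information about it. The derivation of longitudinal waves therefore remains open.

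\section{Proof of Theorem~\ref{thm1}}

\subsection*{Preliminaries}
On the bonds, put $\br=\partial_xy$ and $\bs=\Sigma(\br)$. Define the fluctuations
\[
\xi=r-\br,\qquad s=\sigma-\bs,\qquad v=p-\partial_ty.
\]
They are centered under $\mu_t$; for $s$ this follows by integration by parts. Let $w$ be the periodic site field with
\[
\nabla w=\xi-\la\xi\ra,\qquad \la w\ra=0.
\]
Then $w(x)=\la K(x,\cdot)\xi\ra$ for a scalar kernel with $|K|\le2$. By \eqref{dyn} and \eqref{string},
\begin{equation}\label{fluct1}
\partial_tv=\dv s+f_1,\qquad \partial_t\xi=\nabla v+f_2,\qquad \partial_tw=v^\circ+f_3.
\end{equation}
The $f_i$ are deterministic discretization errors, of size $O(N^{-1})$.

Since $|\partial_xy|$ does not depend on time, the antisymmetric matrix
\[
\Omega=\ell(x)^{-2}\bigl(\partial_t\partial_xy\otimes\partial_xy-\partial_xy\otimes\partial_t\partial_xy\bigr)
\]
satisfies
\begin{equation}\label{rot1}
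\partial_t\br=\Omega\br,\qquad \partial_t\bs=\Omega\bs.
\end{equation}
It is bounded, together with its derivatives.

\subsection*{Consequences of the entropy inequality}
Put $d=h+N^{-1}$ and $m'=m/(m-1)$. Let $\Gamma_j(z)=z^2$ for $0\le z\le1$, and $\Gamma_j(z)=z^j$ for $z\ge1$.

\begin{lemma}\label{lem1}
Let $G$ and $M$ be deterministic matrix fields of norm at most one, and let $L>0$. Then
\begin{gather}
\ee\bigl(\|v\|_2^2+\|r\|_m^m\bigr)\le C(1+h),\label{1a}\\
\ee\bigl[\Gamma_{m'}(|\la Gs\ra|)+|\la G\xi\ra|^2+|\la Gv\ra|^2+\|w\|_2^2\bigr]\le Cd,\label{1b}\\
\Bigl|\ee\,N^{-2}\sum_{b,b'}s(b)\cdot M(b,b')\xi(b')\Bigr|\le Cd,\label{1c}\\
|\ee\la v\cdot Gw\ra|\le\frac hL+\frac L{2\beta}\,\ee\|w\|_2^2.\label{1d}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{V1}, small multiples of $|v(x)|^2$, $|r(b)|^m$, and $|s(b)|^{m'}$ have uniformly bounded exponential moments under $\mu_t$. Independence and \eqref{entineq} give \eqref{1a}. Using Taylor's formula for $|z|\le1$ and Young's inequality for $|z|\ge1$, we also get
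\begin{equation}\label{mgf}
\log\ee_{\mu_t}e^{z\cdot\xi(b)}\le C_1\Gamma_{m'}(|z|),\qquad
\log\ee_{\mu_t}e^{z\cdot s(b)}\le C_1\Gamma_m(|z|).
\end{equation}
Chernoff's bound then yields
\[
\mu_t\bigl(|\la Gs\ra|>z\bigr)\le Ce^{-N\Gamma_{m'}(z)/C}.
\]
Since $\Gamma_{m'}(z)\le z^2$, the averages $\la G\xi\ra$ and $\la Gv\ra$ have tails bounded by $Ce^{-Nz^2/C}$. Thus, if $X$ is any of the first three terms in \eqref{1b}, then $\ee_{\mu_t}e^{NX/C}\le C$, and \eqref{entineq} gives $\ee X\le Cd$. The bound for $w$ follows from its kernel representation.

For \eqref{1c}, order the bonds of one period. The terms with $b<b'$ sum to $\la Z\cdot\xi\ra$, where
\[
Z(b')=N^{-1}\sum_{b<b'}M(b,b')^Ts(b).
\]
Under $\mu_t$, the vector $\xi(b')$ is independent of the earlier bonds. Successive conditioning and \eqref{mgf} give
\[
\ee_{\mu_t}\exp\bigl(N\la\pm Z\cdot\xi-C_1\Gamma_{m'}(|Z|)\ra\bigr)\le1.
\]
Hence \eqref{entineq} and \eqref{1b} imply
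\[
|\ee\la Z\cdot\xi\ra|\le h+C_1\ee\la\Gamma_{m'}(|Z|)\ra\le Cd.
\]
The terms with $b>b'$ are treated by reversing the order. The diagonal terms contribute at most $N^{-1}\ee\la|s||\xi|\ra\le CN^{-1}(1+h)$, by \eqref{1a}.

Finally, under $\mu_t$ the field $v$ is Gaussian and independent of $w$, so
\[
\ee_{\mu_t}\exp\Bigl(N\Bigl\la\pm Lv\cdot Gw-\frac{L^2}{2\beta}|Gw|^2\Bigr\ra\Bigr)=1.
\]
This and \eqref{entineq} prove \eqref{1d}.
\end{proof}

\subsection*{The balance of angular momentum}
The density of $\mu_t$ is proportional to $e^{-\beta N\cE}$, where
\[
\cE=\half\|v\|_2^2+\la V(r)-\bs\cdot r\ra.
\]
The normalizing constant does not depend on time, because $|\bs(b)|$ does not. As $S(\nu_t)$ is also constant, so is $h-\beta\,\ee\cE$.

By \eqref{fluct1} and \eqref{rot1}, we have $\partial_tr=\nabla v+\Omega\br+f_2$. By \eqref{central},
\[
-\partial_t\bs\cdot r=\bs\cdot\Omega r=-s\cdot\Omega r.
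\]
It follows that
\begin{equation}\label{dE1}
\frac{d\cE}{dt}=-\la s\cdot\Omega\xi\ra+\la v\cdot f_1\ra+\la s\cdot f_2\ra.
\end{equation}

Now introduce the weighted angular momentum
\[
\cA=\la v\cdot\Omega w\ra.
\]
We use \eqref{fluct1}, the product rule, and $v\cdot\Omega v=0$ to get
\begin{align*}
\frac{d\cA}{dt}={}&-\bigl\la s\cdot\Omega\av(\xi-\la\xi\ra)\bigr\ra-\la s\cdot(\nabla\Omega)w\av\ra\\
&+\la v\cdot(\partial_t\Omega)w\ra-\bigl\la v\cdot\Omega\la v\ra\bigr\ra+\la f_1\cdot\Omega w+v\cdot\Omega f_3\ra.
\end{align*}
Since $\Omega\av-\Omega=O(N^{-1})$ on each bond, the single-bond products cancel when we subtract this from \eqref{dE1}:
\begin{equation}\label{key1}
\begin{aligned}
\frac d{dt}(\cE-\cA)={}&\bigl\la s\cdot\bigl[(\nabla\Omega)w\av-\Omega\av\la\xi\ra\bigr]\bigr\ra\\
&-\la v\cdot(\partial_t\Omega)w\ra+\bigl\la v\cdot\Omega\la v\ra\bigr\ra+\mathcal R,
\end{aligned}
\end{equation}
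where
\[
|\mathcal R|\le CN^{-1}\bigl(1+\|v\|_2^2+\|r\|_m^m\bigr).
\]
Each of the four terms on the right of \eqref{key1} has expectation at most $Cd$. For the first, this is \eqref{1c} with a bounded kernel. For the second, use \eqref{1d} and \eqref{1b}. The third is covered by \eqref{1b}, and the fourth by \eqref{1a}.

\subsection*{Conclusion}
By \eqref{1d}, there is a constant $C_2$ such that
\[
|\ee\cA|\le\frac h{2\beta}+C_2\,\ee\|w\|_2^2.
\]
Together with \eqref{1b}, this shows that
\[
\cG=\beta^{-1}h-\ee\cA+C_2\,\ee\|w\|_2^2+N^{-1}
\]
satisfies $d/C\le\cG\le Cd$. Furthermore,
\[
\frac d{dt}\ee\|w\|_2^2=2\,\ee\la w\cdot(v+f_3)\ra\le Cd.
\]
By \eqref{key1} we conclude that $\cG'\le C\cG$, and \eqref{main1} follows.

The vector in \eqref{pos1} equals $\la\mathbf 1_{[0,x]}\xi\ra+O(N^{-1})$, so \eqref{pos1} follows from \eqref{1b}. Let $X$ be the average in \eqref{le1}. Under $\mu_t$, its summands are independent and centered, with uniform exponential moments. Thus there is $z_0>0$ such that
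\[
\log\ee_{\mu_t}e^{zN|X|}\le\log2+CNz^2,\qquad 0<z\le z_0.
\]
Then \eqref{entineq} gives $\ee|X|\le d/z+Cz$. The choice $z=\min(z_0,\sqrt d)$ proves \eqref{le1}.
\qed

\section{Proof of Theorem~\ref{thm2}}

The balance of angular momentum is the same as for the string. What we need is a substitute for Lemma~\ref{lem1}. We obtain it by coupling the true configuration to a locally rotated sample of the equilibrium state.

Throughout this section we abbreviate $c=c_N$ and $\tau=\tau_N$, and put
\[
\Lambda=N^{-2}\log N,\qquad \eta_N=\eta+a/N,\qquad \gamma=\Lambda+\eta_N^2.
\]
Note that $\eta_N\le2a$ and $\gamma\le C$. The letter $G$ denotes any deterministic matrix field of norm at most one.

\subsection*{Equilibrium estimates}
For a periodic site field $\delta$, we have
\[
\sum_k|k|^2|\hat\delta(k)|^2\le C\|\nabla\delta\|_2^2,
\]
where $k$ runs over $\zz^2\cap(-N/2,N/2]^2$. The Cauchy--Schwarz inequality gives the first of the following bounds, and the Hausdorff--Young and H\"older inequalities give the second:
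\begin{equation}\label{sobolev}
|\delta(x)-\delta(x')|^2\le C\log N\,\|\nabla\delta\|_2^2,\qquad
\|\delta^\circ\|_m\le C\|\nabla\delta\|_2.
\end{equation}

We use two inequalities of \auth{Brascamp} and \auth{Lieb} \cite{BrL}. Let $e^{-\mathcal U}$ be a probability density on a Euclidean space, with $\mathcal U''\ge\lambda'I>0$. Then, for $\Xi$ of class $C^1$, $X$ linear, and $j\ge1$,
\begin{equation}\label{BL}
\var\Xi\le\frac{\ee|\Xi'|^2}{\lambda'},\qquad
\ee|X-\ee X|^j\le C_j\Bigl(\frac{|X'|^2}{\lambda'}\Bigr)^{j/2}.
\end{equation}

\begin{lemma}\label{lem2}
Put $\hs(b)=V'(\rho(b))-\tau e_b$. The following hold when $(\phi,\psi)$ has law $\mu$.
\begin{enumerate}
\item[(i)] $\ee\phi(x)=0$, $\ee|\rho(b)|^j\le C_j$, and $\ee|\phi(x)|^j\le C_j\Lambda^{j/2}$.
\item[(ii)] If $|g|\le1$ is deterministic and $\Psi\in C^1$ has polynomially bounded gradient, then $\var\la g\Psi(\psi,\rho)\ra\le CN^{-2}$, where $C$ depends also on that bound.
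\item[(iii)] $\ee\hs(b)=0$ and $\lambda\le c^2\le C$.
\item[(iv)] $|\ee\la G\hs\cdot\phi\av\ra|\le C\Lambda$.
\item[(v)] Let $\delta$ be a random periodic site field, possibly dependent on $(\phi,\psi)$, with $\delta(0)=0$ or $\la\delta\ra=0$. Then
\[
\ee|\la G\hs\cdot\delta\av\ra|+\ee|\la G\psi\cdot\delta\ra|\le C\bigl(\Lambda\,\ee\|\nabla\delta\|_2^2\bigr)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give the space of pairs $(\phi,\psi)$ the squared norm $\sum_b|\nabla\phi|^2+\sum_x|\psi|^2$. Then \eqref{BL} applies to $\mu$ with $\lambda'=\beta\min(\lambda,1)$. The law of $\nabla\phi$ is translation invariant, so $\ee\nabla\phi=0$ and $\ee\phi=0$. By \eqref{sobolev}, each component of $\phi(x)$ is a linear functional of squared norm at most $C\Lambda$. Hence (i) and (ii) follow from \eqref{BL}.

For (iii), observe that $\mu$ is invariant under the reflections of $\rr^n$ that fix $e_1$ and $e_2$. It is also invariant under the simultaneous reflection of $x_i$ and $e_i$, for $i=1,2$. Therefore $\ee V'(\rho(b))$ is parallel to $e_b$, and so equals $\tau e_b$. The upper bound for $c^2$ follows from (i). For the lower bound, put
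\[
P(\ell)=-\frac1{\beta N^2}\log\int e^{-\beta N^2\la V(\ell e_b+\nabla\phi)\ra}d\phi.
\]
This is an even function with $P'=2\tau$. Since $\la|\ell e_b+\nabla\phi|^2\ra=2\ell^2+\|\nabla\phi\|_2^2$, the function $\la V(\ell e_b+\nabla\phi)\ra-\lambda\ell^2$ is convex in $(\ell,\phi)$. Marginals of log-concave functions are log-concave, by Pr\'ekopa's theorem \cite{BrL}. Thus $P-\lambda\ell^2$ is convex and even, and $\tau\ge\lambda\ell$.

For (iv), let $z$ be the midpoint of a bond $b$. The map $\phi(x)\mapsto-\phi(2z-x)$ preserves the law of $\nabla\phi$, fixes $\rho(b)$, and changes the sign of $(\phi^\circ)\av(b)$. Therefore $\ee[\hs(b)\otimes(\phi^\circ)\av(b)]=0$. The remaining term is $\ee[\la G\hs\ra\cdot\la\phi\ra]$, which is $O(N^{-1}\sqrt\Lambda)$ by (i)--(iii).

Both averages in (v) have the form $\la Z\cdot\delta\ra$. By (ii) and (iii), the Fourier coefficients of the site field $Z$ satisfy $\ee|\hat Z(k)|^2\le CN^{-2}$. By \eqref{sobolev}, $|\la\delta\ra|^2\le C\log N\|\nabla\delta\|_2^2$. Hence
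\[
|\la Z\cdot\delta\ra|^2\le C\|\nabla\delta\|_2^2\Bigl(\log N\,|\hat Z(0)|^2+\sum_{k\ne0}\frac{|\hat Z(k)|^2}{|k|^2}\Bigr).
\]
The last factor has mean at most $C\Lambda$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection*{Comparison with a rotated equilibrium}
We now put
\[
\br=\nabla y,\quad \bs=c^2\br,\quad s=\sigma-\bs,\quad v=p-\partial_ty,\quad w=q-y,
\]
and fix the representative of $q$ by $w(0)=0$. Thus $r=\br+\nabla w$. Let
\[
\Phi(r)=V(r)-\half c^2(|r|^2-\ell^2).
\]
The density of $\mu_t$ is proportional to $e^{-\beta N^2\cE}$, where
\begin{equation}\label{E2}
\begin{aligned}
\cE(w,v)&=\half\|v\|_2^2+\half c^2\|\nabla w\|_2^2+\la\Phi(r)\ra\\
&=\half\|v\|_2^2+\bigl\la V(r)-\bs\cdot\nabla w-\half c^2(|\br|^2-\ell^2)\bigr\ra.
\end{aligned}
\end{equation}
For a law $\nu$ of $(w,v)$, define
\[
\cF_t(\nu)=\ee_\nu\cE-\ee_\mu U-\frac{S(\nu)-S(\mu)}{\beta N^2}.
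\]
Then
\begin{equation}\label{FH}
\cF_t(\nu)=\cF_t(\mu_t)+\frac{H(\nu|\mu_t)}{\beta N^2}.
\end{equation}

Let $\tilde\mu_t$ be the law of $(R\phi,\psi)$, where $(\phi,\psi)$ has law $\mu$. The map $\phi\mapsto R\phi$ preserves Lebesgue measure and the condition $\phi(0)=0$, so $S(\tilde\mu_t)=S(\mu)$. The bond vectors of this configuration are
\[
\tilde r=\br+\nabla(R\phi)=R(\rho+\theta),
\]
where
\[
\theta=\bar\theta+R^T\bigl[(R\av-R)\nabla\phi+(\nabla R)\phi\av\bigr],\qquad \bar\theta=R^T\br-\ell e_b.
\]
On each bond, $|R\av-R|\le CN^{-2}$, $|\nabla R|\le C$, and $|\bar\theta|\le C\eta_N$. By Lemma~\ref{lem2}(i),
\begin{equation}\label{theta}
\ee\theta=\bar\theta,\qquad \ee|\theta|^j\le C_j\gamma^{j/2}.
\end{equation}
Since $V$ is radial, $V'(\tilde r)=RV'(\rho+\theta)$. Also $\bs=R(\tau e_b+c^2\bar\theta)$. It follows from \eqref{V2} and \eqref{theta} that
\begin{equation}\label{zeta}
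V'(\tilde r)-\bs=R\av\hs+\zeta,\qquad \ee|\zeta(b)|^2\le C\gamma.
\end{equation}

We claim that
\begin{equation}\label{Ftilde}
|\cF_t(\tilde\mu_t)|\le C\gamma.
\end{equation}
Indeed, $\ee\nabla(R\phi)=0$, so the second line of \eqref{E2} gives
\[
\cF_t(\tilde\mu_t)=\ee\la V(\rho+\theta)-V(\rho)\ra-\half c^2\la|\ell e_b+\bar\theta|^2-\ell^2\ra.
\]
By Taylor's formula and \eqref{theta}, the first term is
\[
\la\tau e_b\cdot\bar\theta\ra+\ee\la\hs\cdot\theta\ra+O(\gamma),
\]
and the second is $-\la\tau e_b\cdot\bar\theta\ra+O(\gamma)$. Finally, $\ee\la\hs\cdot\theta\ra=O(\Lambda)$ by Lemma~\ref{lem2}(iii) and (iv).

We shall use the following transport inequality \cite[Proposition~1]{CE}. Let $\mathcal U$ be a $C^1$ convex function such that $\mu=e^{-\mathcal U}dz$ is a probability measure with $\int(|z|^2+|\mathcal U'|^2)d\mu<\infty$. For every absolutely continuous probability measure $\nu'$, there is a coupling of $z\sim\mu$ and $z'\sim\nu'$ such that
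\begin{equation}\label{transport}
\ee\bigl[\mathcal U(z')-\mathcal U(z)-\mathcal U'(z)\cdot(z'-z)\bigr]\le H(\nu'|\mu).
\end{equation}
The infimum over couplings is attained because the cost is continuous and nonnegative.

\begin{lemma}\label{lem3}
Let $H(\nu|\mu_t)=N^2h<\infty$. Then
\begin{equation}\label{Fh}
|\cF_t(\nu)-h/\beta|\le C\gamma.
\end{equation}
Moreover, there is a coupling of $(w,v)\sim\nu$ and $(\phi,\psi)\sim\mu$ such that, with
\[
\delta=w-R\phi,\qquad \kappa=v-\psi,\qquad B=1+|\tilde r|+|\nabla\delta|,
\]
we have
\begin{equation}\label{D}
\cD:=\ee\bigl[\|\kappa\|_2^2+\la B^{m-2}|\nabla\delta|^2\ra\bigr]\le C(h+\gamma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{entineq}, $\nu$ has finite mean energy, so all the expectations below are finite. Apply \eqref{transport} to $\mu$ and to the law $\nu'$ of $(R^Tw,v)$. We have
\[
H(\nu'|\mu)=\beta N^2(\ee_{\nu'}U-\ee_\mu U)-S(\nu)+S(\mu).
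\]
Since $\la\tau e_b\cdot\nabla f\ra=0$ for periodic $f$, the transport inequality becomes
\begin{align*}
\frac{S(\nu)-S(\mu)}{\beta N^2}&\le\ee\bigl[\la\psi\cdot\kappa\ra+\la\hs\cdot\nabla(R^T\delta)\ra\bigr]\\
&=\ee\bigl[\la\psi\cdot\kappa\ra+\la R\av\hs\cdot\nabla\delta\ra+\la(\nabla R)\hs\cdot\delta\av\ra\bigr].
\end{align*}

Next, \eqref{V2} and Taylor's formula give
\[
V(r+z)-V(r)-V'(r)\cdot z\ge C^{-1}(1+|r|+|z|)^{m-2}|z|^2.
\]
Here we used that $|r+\alpha z|\ge(|r|+|z|)/16$ for a set of $\alpha\in[0,\half]$ of measure at least $\frac14$. We expand $\cE$ about $(R\phi,\psi)$ and use \eqref{zeta} to get
\[
\ee_\nu\cE\ge\ee_{\tilde\mu_t}\cE+\ee\bigl[\la\psi\cdot\kappa\ra+\la(R\av\hs+\zeta)\cdot\nabla\delta\ra\bigr]+C^{-1}\cD.
\]
Subtracting the entropy bound, we find
\[
\cF_t(\nu)\ge\cF_t(\tilde\mu_t)+C^{-1}\cD+\ee\la\zeta\cdot\nabla\delta\ra-\ee\la(\nabla R)\hs\cdot\delta\av\ra.
\]
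The last two terms are $O(\sqrt{\gamma\cD})$, by \eqref{zeta} and Lemma~\ref{lem2}(v). With \eqref{Ftilde}, this yields
\begin{equation}\label{Flower}
\cF_t(\nu)\ge C^{-1}\cD-C\gamma.
\end{equation}
In particular, taking $\nu=\mu_t$ gives $\cF_t(\mu_t)\ge-C\gamma$. By \eqref{FH} and \eqref{Ftilde}, also $\cF_t(\mu_t)\le\cF_t(\tilde\mu_t)\le C\gamma$. Now \eqref{Fh} follows from \eqref{FH}, and \eqref{D} follows from \eqref{Fh} and \eqref{Flower}.
\end{proof}

\subsection*{Estimates for the fluctuations}
We apply Lemma~\ref{lem3} to $\nu_t$ and put $d=h+\gamma$. In particular,
\begin{equation}\label{delta}
\ee\bigl[\|\kappa\|_2^2+\|\nabla\delta\|_2^2+\|\nabla\delta\|_m^m\bigr]\le Cd.
\end{equation}

\begin{lemma}\label{lem4}
We have
\begin{gather}
\ee\bigl[\|w^\circ\|_m^2+\|w^\circ\|_m^m+|\la Gv\ra|^2\bigr]\le Cd,\label{2a}\\
|\ee\la v\cdot Gw^\circ\ra|\le C\sqrt d\,\bigl(\ee\|w^\circ\|_2^2+\gamma\bigr)^{1/2}\le Cd,\label{2b}\\
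|\ee\la s\cdot G(w^\circ)\av\ra|\le Cd.\label{2c}
\end{gather}
Moreover, the left side of \eqref{le2} is at most $C(\sqrt d+d)$.
\end{lemma}

\begin{proof}
Write $w^\circ=(R\phi)^\circ+\delta^\circ$ and $v=\psi+\kappa$. Then \eqref{2a} follows from Lemma~\ref{lem2}(i) and (ii), \eqref{sobolev}, and \eqref{delta}.

For \eqref{2b}, the term $\la\psi\cdot G(R\phi)^\circ\ra$ has mean zero, because $\psi$ is centered and independent of $\phi$. Lemma~\ref{lem2}(v) bounds the mean of $\la\psi\cdot G\delta^\circ\ra$ by $C\sqrt{\gamma d}$. The Cauchy--Schwarz inequality bounds the mean of $\la\kappa\cdot Gw^\circ\ra$.

For \eqref{2c}, we use \eqref{zeta} to write
\[
s=R\av\hs+\zeta+\chi,\qquad \chi=V'(\tilde r+\nabla\delta)-V'(\tilde r).
\]
The contribution of $\zeta$ is $O(\sqrt{\gamma d})$. For the contribution of $R\av\hs$, note that
\[
(w^\circ)\av=R\av\phi\av+\frac{(\nabla R)\nabla\phi}{4N^2}-\la R\phi\ra+(\delta^\circ)\av.
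\]
By Lemma~\ref{lem2}, these four terms contribute $O(\Lambda)$, $O(N^{-2})$, $O(N^{-1}\sqrt\Lambda)$, and $O(\sqrt{\Lambda d})$, respectively.

It remains to treat $\chi$. By \eqref{V2}, $|\chi|\le CB^{m-2}|\nabla\delta|$. In view of \eqref{D}, it suffices to show that
\[
\ee\la B^{m-2}|(w^\circ)\av|^2\ra\le Cd.
\]
For $m=2$ this is \eqref{2a}, so let $m>2$ and put $X=\la(1+|\rho|^2)^{m/2}\ra$. Since $B\le1+|\rho|+|\theta|+|\nabla\delta|$, the inequalities of H\"older and Young give
\[
\la B^{m-2}|(w^\circ)\av|^2\ra\le C\bigl(X^{1-2/m}\|w^\circ\|_m^2+\|\theta\|_m^m+\|\nabla\delta\|_m^m+\|w^\circ\|_m^m\bigr).
\]
As $\ee X\le C$, a second use of Young's inequality gives
\[
X^{1-2/m}\|w^\circ\|_m^2\le C\|w^\circ\|_m^2+(X-\ee X-1)_++\|w^\circ\|_m^m.
\]
By Lemma~\ref{lem2}(ii), $\ee(X-\ee X-1)_+\le\var X\le CN^{-2}$. The other terms are controlled by \eqref{theta}, \eqref{delta}, and \eqref{2a}. This proves \eqref{2c}.

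Finally, $R^Tr=\rho+\theta+R^T\nabla\delta$. With $Z=|\theta|+|\nabla\delta|$, condition \eqref{psiclass} gives
\[
|\Psi(v,R^Tr)-\Psi(\psi,\rho)|\le C\bigl[(1+|\psi|+|\kappa|)|\kappa|+(1+|\rho|)^{m-1}Z+Z^m\bigr].
\]
By \eqref{theta} and \eqref{delta}, the lattice average of the right side has mean at most $C(\sqrt d+d)$. By Lemma~\ref{lem2}(ii), $\la g\Psi(\psi,\rho)\ra$ differs from its mean by $O(N^{-1})$ in $L^1$. This proves the last assertion.
\end{proof}

\subsection*{The balance of angular momentum}
Let $\Omega=(\partial_tR)R^T$. This matrix is antisymmetric, and $|\Omega|+|\partial\Omega|\le Ca$. From the definition of an isometric wave,
\[
|\partial_x^3y|\le Ca,\qquad \partial_t\partial_iy=\Omega\,\partial_iy+O(\eta).
\]
Since $\br(b)$ is the mean of $e_b\cdot\partial_xy$ along $b$, we obtain
\begin{equation}\label{fluct2}
\partial_tv=\dv s+f_1,\qquad \partial_t\br=\Omega\av\br+f_2,\qquad \partial_tw^\circ=v^\circ,
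\end{equation}
where $f_1$ and $f_2$ are deterministic and bounded by $C\eta_N$.

Observe that $s=\Phi'(r)+c^2\nabla w$. Differentiating the first line of \eqref{E2}, we get
\[
\frac{d\cE}{dt}=\la f_1\cdot v\ra+\la\Phi'(r)\cdot\partial_t\br\ra.
\]
The vector $\Phi'(r)$ is parallel to $r=\br+\nabla w$, and $\Omega\av$ is antisymmetric. Therefore
\[
\Phi'(r)\cdot\Omega\av\br=-\Phi'(r)\cdot\Omega\av\nabla w=-s\cdot\Omega\av\nabla w.
\]
For $\cA=\la v\cdot\Omega w^\circ\ra$, the equations \eqref{fluct2} give
\begin{align*}
\frac{d\cA}{dt}={}&-\la s\cdot\Omega\av\nabla w\ra-\la s\cdot(\nabla\Omega)(w^\circ)\av\ra+\la f_1\cdot\Omega w^\circ\ra\\
&+\la v\cdot(\partial_t\Omega)w^\circ\ra-\bigl\la v\cdot\Omega\la v\ra\bigr\ra.
\end{align*}
The single-bond products again cancel, and we arrive at
\begin{equation}\label{key2}
\begin{aligned}
\frac d{dt}(\cE-\cA)={}&\la s\cdot(\nabla\Omega)(w^\circ)\av\ra-\la v\cdot(\partial_t\Omega)w^\circ\ra+\bigl\la v\cdot\Omega\la v\ra\bigr\ra\\
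&+\la f_1\cdot(v-\Omega w^\circ)\ra+\la\Phi'(r)\cdot f_2\ra.
\end{aligned}
\end{equation}

By Lemma~\ref{lem4}, the first three terms on the right have mean at most $Cad$, and the fourth has mean at most $C\eta_N\sqrt d$. For the fifth, we have $\Phi'(r)=R\Phi'(R^Tr)$ and
\[
\ee_\mu\Phi'(\rho(b))=(\tau-c^2\ell)e_b=0.
\]
The last assertion of Lemma~\ref{lem4}, applied to the components of $\Phi'$, bounds its mean by $C\eta_N(\sqrt d+d)$. Since $\eta_N\le2a$ and $S(\nu_t)$ is constant,
\begin{equation}\label{dF}
\frac d{dt}\bigl(\cF_t(\nu_t)-\ee\cA\bigr)\le C\bigl(ad+\eta_N\sqrt d\bigr).
\end{equation}

\subsection*{Conclusion}
By \eqref{2b},
\[
|\ee\cA|\le\frac d{2\beta}+Ca^2\bigl(\ee\|w^\circ\|_2^2+\gamma\bigr).
\]
In view of \eqref{Fh} and \eqref{2a}, we may choose a constant $C_3$ so large that
\[
\cG=\cF_t(\nu_t)-\ee\cA+C_3\bigl(a^2\ee\|w^\circ\|_2^2+\gamma\bigr)
\]
satisfies $d/C\le\cG\le Cd$. Also
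\[
\frac d{dt}\ee\|w^\circ\|_2^2=2\,\ee\la v\cdot w^\circ\ra\le Cd.
\]
Thus \eqref{dF} gives $\cG'\le C(a\cG+\eta_N\sqrt\cG)$, and therefore
\[
\sqrt{\cG(t)}\le e^{Cat}\bigl(\sqrt{\cG(0)}+C\eta_Nt\bigr).
\]
Hence
\[
d(t)\le Ce^{Cat}\bigl(h(0)+\Lambda+\eta_N^2(1+t)^2\bigr).
\]
We may replace $\eta_N$ by $\eta$, after enlarging $C$, because
\[
a^2N^{-2}(1+t)^2\le Ce^{at}\Lambda.
\]
So $d(t)\le d_*$. Lemma~\ref{lem4} now gives \eqref{main2} and \eqref{le2}, after a final enlargement of $C$.
\qed

\section{Proof of Corollaries~\ref{cor1} and~\ref{cor2}}

In Corollary~\ref{cor1}, the function $y$ solves the wave equation with speed $c_N$, and
\[
\partial_iy=\alpha_iY'+\ell\alpha_i^\perp\mathbf n.
\]
The vectors $\partial_1y/\ell$ and $\partial_2y/\ell$ are orthonormal. They are smooth functions of $\alpha\cdot x-c_Nt$ with period $1/|k|$, and hence are periodic in $x$. An oriented vector bundle over a circle is trivial, so they can be completed to a smooth frame $R\in SO(n)$ with the same period. Since $c_N$ is bounded, $y$ is an $(A,0)$-isometric wave with $A$ independent of $N$. Theorem~\ref{thm2} applies.

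In Corollary~\ref{cor2}, all derivatives of $u$ of positive order are bounded for all time. Put
\[
J=\sum_{i=1}^2(\partial_iu\otimes e_i-e_i\otimes\partial_iu),\qquad R=\exp(\eps J/\ell),
\]
with $u$ evaluated at $(c_Nt,x)$. The matrix $J$ is antisymmetric and $Je_i=\partial_iu$. Therefore
\[
\partial_iy-\ell Re_i=O(\eps^2),
\]
and the same bound holds for the derivatives of order at most two. So $y$ is an $(A\eps,A\eps^2)$-isometric wave, with $A$ independent of $N$ and $\eps$. For $t\le1/\eps$ the exponential factor in $d_*$ is bounded. Dividing the second estimate in \eqref{main2} by $\eps^2$ proves the corollary.
\qed

\end{document}
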